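\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\lab}[2]{[#1\,|\,#2]}
\newcommand{\any}{{*}}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\size}{size}

\title{Gray Codes with Delay One and Constant Auxiliary Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{deque machine} is a finite control attached to a word of fixed length. In one step it reads the two end letters, pops one letter and pushes one letter. Amarilli, David, Francis, Marsault, Monet and Strozecki showed that such a machine can enumerate $\{0,1\}^\ell$ with constant delay. We reduce the delay between outputs to its least possible value. For every finite alphabet $\Sigma$, we construct a deque machine which, after a constant number of initial steps, produces a new word of $\Sigma^\ell$ at \emph{every} step, and halts when none is left.

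This answers their question of whether one push and one pop between consecutive words can suffice. The answer becomes negative if all pushes between outputs must be on the left and all pops on the right. We also answer their question on \emph{tape machines}, by implementing a $2$-skew-tolerant Gray code with constant delay.
\end{abstract}

\section{Introduction}

We study how to list all words of length $\ell$ while storing almost nothing besides the current word. As usual for Gray codes~\cite{mutze}, the word is edited in place and producing it takes unit time. The two costs to minimize are the \emph{delay} between outputs and the \emph{auxiliary space}.

Amarilli, David, Francis, Marsault, Monet and Strozecki~\cite{source} showed that both can be made independent of $\ell$ over the binary alphabet, in two models. A \emph{tape machine} is a Turing machine whose only tape holds the current word. A \emph{deque machine} has no head and edits the word at its two ends, so that a finite state is all its auxiliary memory. A machine is \emph{Hamiltonian} if, for every $\ell\geq1$, its run from $0^\ell$ produces each word exactly once and halts.

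The deque machines of~\cite{source} take several steps between outputs, and their consecutive words can be several pushes and pops apart. The conclusion of that paper asks whether a deque machine can implement a \emph{1-push-pop Gray code}, where one push and one pop lead from each word to the next. It also asks about larger alphabets, about decrements, and about tape machines with smaller skew.

Orders with one push and one pop per word are classical: they come from de Bruijn sequences~\cite{fredricksen} or from Hamiltonian paths of the shuffle-exchange network~\cite{feldmann}. These constructions do not supply a finite control that works for all $\ell$. Push-pop orders have been studied for regular languages~\cite{regular} and, after~\cite{source}, for walks in graphs~\cite{walks}, in both cases without a constant bound on auxiliary space. Turing machines can count in real time~\cite{counting}, but they do so with redundant representations, whereas here every word must be used exactly once.

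\paragraph{Contributions.}
Our main result is that a deque machine needs no step at all between two output steps.

\begin{theorem}\label{thm:deque}
For every $q\geq2$, there is a Hamiltonian deque machine over $q$ letters with delay one. Namely, after a number of steps bounded independently of $\ell$, it produces a word at each of the next $q^\ell$ steps, and it halts at the following step.
\end{theorem}

The delay is optimal, and the machine implements a 1-push-pop Gray code. The difficulty is that it cannot look ahead. Even reading the second letter of the deque changes the word, and the resulting word must never be visited again. We reserve a set of words for such discoveries, recognize them by a hash in a non-commutative group, and route the rest of the enumeration around them. The machine has a very large number of states, and we do not know whether its initial steps can be avoided.

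Our second result is on tape machines. A Gray code is \emph{$k$-skew-tolerant} if consecutive flips are at distance at most $k$. The Gray code implemented in~\cite{source} has $k=3$, and that paper asks whether the code of Sac Himelfarb and Schwartz~\cite{skew} with $k=2$ can be implemented too.

\begin{theorem}\label{thm:tape}
There is a Hamiltonian constant-delay tape machine which produces a $2$-skew-tolerant Gray code.
\end{theorem}

Last, the appendix of~\cite{source} describes 1-push-pop Gray codes more narrowly, with every push on the left and every pop on the right. Call such a code \emph{one-way}. We settle this version of the question as well.

\begin{theorem}\label{thm:oneway}
No Hamiltonian constant-delay deque machine produces a one-way code for every $\ell$.
\end{theorem}

\paragraph{Paper outline.}
Sections~\ref{sec:deque}, \ref{sec:tape} and~\ref{sec:lower} prove the three theorems in this order and are independent. Section~\ref{sec:ccl} lists remaining questions.

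\section{Deque Machines}\label{sec:deque}

In this section we prove Theorem~\ref{thm:deque}. We define a spanning tree of a de Bruijn graph, turn it into a cycle through all words, and show that a finite control can follow this cycle.

\paragraph{Machine model.}
We use the model of~\cite{source} over the alphabet $\Sigma=\ZZ_q$. A deque machine has finitely many states, among which an initial state, a halting state and some output states. It starts on $0^\ell$. At each step, depending only on its state and on the first and last letters, it pops a letter at one end, pushes a letter at one end (possibly the same), and changes state. The current word is produced whenever the state is an output state.

Write $\ell=n+2$. A \emph{node} is a word $y=y_1\cdots y_n$ of $\Sigma^n$. An \emph{arc} is a word of $\Sigma^{n+1}$; its \emph{tail} and \emph{head} are its prefix and its suffix of length $n$. So $y$ has in-arcs $cy$ and out-arcs $yd$ for $c,d\in\Sigma$. The $q^2$ words $cyd$ are said to be \emph{on} $y$. The machine sees $c$ and $d$, and no letter of $y$. We let $\size(y)$ be $n$ minus the number of leading zeros of $y$.

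As in~\cite{source}, we start from the tree formed by the arcs that begin with $0$. Its leaves are the nodes with $y_1\neq0$. After a long descent, a machine with delay one notices a leaf only by stepping past it. We will steer long descents onto special nodes, called \emph{rails}, from which stepping past a leaf leads to a reserved node, called a \emph{tip}. Tips must then be taken out of their original place in the tree, and their children attached elsewhere.

\paragraph{A hash function.}
Call $i,j\in\ZZ_{15}$ \emph{far} if $j-i\in\{4,\dots,11\}$. Let $G$ be the set of pairs $(v,A)$, where the \emph{vector} $v$ has an entry $v_i\in\ZZ_q$ for each $i\in\ZZ_{15}$, and $A$ has an entry $A_{ij}\in\ZZ_q$ for each ordered far pair, subject to $A_{ij}+A_{ji}=v_iv_j$. This is a finite group of Heisenberg type under
\[
(v,A)(v',A')=\bigl(v+v',\ (A_{ij}+A'_{ij}+v_iv'_j)_{i,j}\bigr).
\]
Set $D=|G|$ and $K=D+9$. We assume $n\geq K$ until the proof of Theorem~\ref{thm:deque}.

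Let $t_i\in G$ have the $i$-th unit vector and $A=0$, with $i$ read modulo $15$. Then $t_i^q=1$, and $t_i,t_j$ commute unless $i,j$ are far. If they are far, the only nonzero entries of $t_it_jt_i^{-1}t_j^{-1}$ are $A_{ij}=1$ and $A_{ji}=-1$. Hence every element with vector zero is a product of such commutators. Let $\theta$ be the automorphism that adds $1$ to all indices. It fixes the element $s$ given by $v_i=1$ for all $i$, by $A_{ij}=1$ for $j-i\in\{4,\dots,7\}$, and by $A_{ij}=0$ otherwise.

The \emph{hash} of a word is $h(w_1\cdots w_m)=t_1^{w_1}\cdots t_m^{w_m}$. For an arc $cwd$ with $c,d\in\Sigma$, we have
\begin{equation}\label{eq:update}
h(cw)\,t_{n+1}^d=h(cwd)=t_1^c\,\theta(h(wd)).
\end{equation}
We name the elements near $s$ by \emph{labels}:
\[
\lab{x_1x_2x_3x_4}{z_1z_2z_3z_4}
=t_{-1}^{x_1}t_0^{x_2}t_1^{x_3}t_2^{x_4}\cdot s\cdot t_{n-1}^{z_1}t_n^{z_2}t_{n+1}^{z_3}t_{n+2}^{z_4}.
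\]
An element has at most one label, whatever $n$ is. Indeed, pick $j\in\{6,\dots,10\}$ distinct from $n-1,\dots,n+2$ modulo $15$. Each $i\in\{-1,0,1,2\}$ is far from $j$, and the entry $A_{ij}$ of the above element is that of $s$ plus $x_{i+2}$. This determines the $x$'s, and the vector then determines the $z$'s.

The label of a node is that of its hash, if there is one. A labeled node has at least seven nonzero letters, because at least seven entries of its vector equal $1$. By~\eqref{eq:update}, for an arc with first letter $c$ and last letter $d$,
\begin{equation}\label{eq:label}
\begin{gathered}
\text{the tail has label }\lab{0,x_1,x_2,x_3}{0,z_1,z_2,z_3}\text{ if and only if}\\
\text{the head has label }\lab{x_1,x_2-c,x_3,0}{z_1,z_2+d,z_3,0}.
\end{gathered}
\end{equation}
All computations on labels below are instances of~\eqref{eq:label}.

\paragraph{Constructing the tree.}
We give each node $y$ a type and a \emph{parent arc}, whose other end is the \emph{parent} of $y$. A star stands for any letter. The cases are disjoint.
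\[
\begin{array}{lll}
\text{Type}&\text{Condition}&\text{Parent arc}\\ \hline
\text{tip}&\text{label }\lab{0x00}{0000}\text{ with }x\neq0&(-x)\,y\\
\text{orphan}&\text{label }\lab{\any000}{0\any00}\text{, not all zero}&1\,y\\
\text{first relay}&y_1=1\text{ and label }\lab{0\any10}{00\any0}&1\,y\\
\text{second relay}&y_1=1\text{ and label }\lab{00\any1}{00z\any}&y\,(1-z)\\
\text{third relay}&y_1=1\text{ and label }\lab{0\any10}{01z0}&y\,(-z)\\
\text{plain}&\text{none of the above}&0\,y
\end{array}
\]
Let $T$ be the set of parent arcs. By~\eqref{eq:label}:
\begin{equation}\label{eq:tail}
\begin{gathered}
\text{an arc is the parent arc of a second or third relay if and only if}\\
\text{it begins with $1$ and its head has label }\lab{0\any10}{01\any0}\text{ or }\lab{\any000}{1000}.
\end{gathered}
\end{equation}
A node, or an element of $G$, is \emph{blind} if it has a label $\lab{0x00}{00z0}$. It is then a \emph{rail} if $x=0$, and \emph{bad} if $x\neq0$. In particular tips are bad. At a blind node, the label alone determines the incident arcs of $T$:

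\begin{claim}\label{clm:blind}
A bad node is the parent of no node. A rail $y$ with label $\lab{0000}{00z0}$ is the parent of exactly one node, through the arc $y(-z)$. This child has label $\lab{0,-y_1,0,0}{0000}$, so it is a rail if $y_1=0$ and a tip otherwise.
\end{claim}

\begin{proof}
Let $y$ have label $\lab{0x00}{00z0}$. By~\eqref{eq:tail}, no child of $y$ is a second or third relay, so children are attached through out-arcs. The head of $yd$ has label $\lab{x,-y_1,0,0}{0,z+d,0,0}$. If $x=z+d=0$, its parent arc begins with $y_1$, so it is $yd$. Otherwise the head is an orphan when $y_1=0$ and is plain when $y_1\neq0$. In both cases its parent arc does not begin with $y_1$.
\end{proof}

\begin{claim}\label{clm:tree}
The set $T$ consists of the loop $0^{n+1}$ and of a spanning tree with root $0^n$. Define depths by giving depth $0$ to the root and requiring, along each tree arc, that the depth of the head is that of the tail plus one. Then:
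\begin{enumerate}
\item[(a)] Plain nodes and orphans have depth equal to their size, tips have depth $n+1$, and relays have depth at most $n-1$.
\item[(b)] Every node $y$ has a plain or orphan ancestor at each depth $0,\dots,\depth(y)-1$, and all its ancestors have depth at most $\depth(y)+2$.
\end{enumerate}
\end{claim}

\begin{proof}
An orphan $wcd$, with $c,d\in\Sigma$, and its first five ancestors are:
\[
\begin{array}{lll}
wcd&\lab{x,0,0,0}{0,z,0,0}&\text{orphan}\\
1wc&\lab{0,x,1,0}{0,0,z-d,0}&\text{first relay}\\
11w&\lab{0,0,x+1,1}{0,0,-c,z-d}&\text{second relay}\\
1w(c+1)&\lab{0,x,1,0}{0,1,z-d,0}&\text{third relay}\\
w(c+1)(d-z)&\lab{x,0,0,0}{1,0,0,0}&\text{plain}\\
0w(c+1).
\end{array}
\]
The word $w$ has a nonzero letter since $wcd$ is labeled. So the last node has size $\size(wcd)-1$. Likewise, the parent of a plain node other than $0^n$ has size one less. In both cases the node reached begins with $0$ and is not a tip by Claim~\ref{clm:blind}, so it is plain or an orphan. By induction, all plain nodes and orphans have $0^n$ as an ancestor. The node $0^n$ is unlabeled, so its parent arc is the loop.

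The parent of a tip is a rail with a nonzero first letter, which is plain. The parent of a third relay is plain. The parent of a second relay is a third relay or is plain. A first relay has a second relay as parent and a third relay as grandparent. Thus every node leads to $0^n$, and we have a spanning tree.

Moving to the parent increases the depth by one at second and third relays, and decreases it by one elsewhere. In particular the changes along the displayed path are $-1,-1,+1,+1,-1$. Both (a) and (b) follow from the paths just described.
\end{proof}

\paragraph{Steering towards the rails.}
The \emph{successors} of $g\in G$ are the elements $\theta^{-1}(g\,t_{n+1}^d)$ for $d\in\Sigma$; we say that $d$ is \emph{appended}. If a node begins with $0$ and has hash $g$, these are the hashes of the heads of its out-arcs. They depend only on the \emph{coset} $g\langle t_{n+1}\rangle$. The rail elements form one coset, and the bad elements form a union of cosets. Call $g$ \emph{risky} if it has a bad successor. By~\eqref{eq:label}, this means that it has a label $\lab{00x0}{00\any\any}$ with $x\neq0$. In that case exactly one successor is bad, and none is risky.

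\begin{claim}\label{clm:escape}
From every element that is not bad, some sequence of successors reaches the identity and avoids bad elements.
\end{claim}

\begin{proof}
After at most one move we are at an element that is neither bad nor risky. Now make $15$ moves, each time appending the letter which makes the new entry $v_n$ zero. The first element reached is not bad, because we left one that is not risky. The others have $v_{n-1}=v_n=0$. They are not bad either, because a bad element has $v_i=1$ for all $i\notin\{0,n+1\}$. We end with vector zero.

A block of $15$ moves with a single nonzero letter multiplies the current element on the right by any $t_i^c$ of our choice. So we can multiply by commutators, one at a time, until we reach the identity. Meanwhile the vector has at most two nonzero entries, so no element is bad.
\end{proof}

We next fix a route from the identity to $s$ that does not depend on $n$. Consider the words $u$ with $h(u)=s$ such that, for every prefix of length at most $|u|-3$, at least three entries of the vector differ from $1$. There is such a word: write $s\,h(1^{15})^{-1}$, which has vector zero, with blocks as in the last proof, and add $1^{15}$. Let $u$ be a shortest one. Appending its letters from the identity gives elements $g_0=1,g_1,\dots,g_{|u|}=s$. None is bad: the last three have labels $\lab{0000}{00\any\any}$, and the others have three entries different from $1$.

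The cosets of $g_0,\dots,g_{|u|-1}$ are distinct. Otherwise some $g_{k'+1}$ would be a successor of $g_k$ with $k<k'$, and skipping the elements in between would give a shorter such word. In particular $u_1\neq0$ and $|u|\leq D$. Moreover $g_{|u|-1}$ is a rail, so $g_{|u|-2}$ is not, and the last letter of $u$ is nonzero.

We choose a \emph{favorite} successor for each coset that is not bad. For the coset of $g_k$ with $k<|u|$, it is $g_{k+1}$. For any other, it is the first move of a shortest sequence that avoids bad elements and reaches one of these cosets; there is one by Claim~\ref{clm:escape}. Thus, from any element that is not bad, favorites lead to a rail in fewer than $D$ moves and avoid bad elements.

We record these choices in a function $\omega\colon G\to\ZZ_q$ with $\omega(g\,t_{n+1})=\omega(g)+1$. On a coset that is not bad, $\omega$ vanishes at the element $g$ for which $\theta^{-1}(g)$ is the favorite. On blind elements we set $\omega(\lab{0x00}{00z0})=x+z$. The two rules agree on the rails. Like the labels, $\omega$ depends on $n$ only through $n\bmod15$. For an arc $e$ we write $\omega(e)$ for $\omega(h(e))$.

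\paragraph{Constructing the cycle.}
We use cycle joining, a standard method for de Bruijn sequences~\cite{fredricksen}. Define the \emph{phase} of a word on $y$ by
\[
\rho(cyd)=c+\omega(yd)=c+d+\omega(h(y)).
\]
Let $Z_y$ be the directed graph on the words on $y$ which adds $1$ to the first letter at phase $0$, and adds $1$ to the last letter at other phases. Each edge increases the phase by $1$, so $Z_y$ is a single cycle of length $q^2$.

Each arc $e$ has two \emph{ports}, and all ports are distinct edges.
\begin{itemize}
\item Its \emph{tail port} is the edge $a_e\to a'_e$ between the words $ce$ of phases $0$ and $1$, in the cycle of its tail.
\item Its \emph{head port} is the edge $b_e\to b'_e$ between the words $ed$ of phases $-1$ and $0$, in the cycle of its head.
\end{itemize}
For each $e\in T$, we replace its two ports by two \emph{crossings}, which are undirected edges:
\[
\{a_e,b'_e\},\ \{a'_e,b_e\}\quad\text{if }\omega(e)=0;
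\qquad\qquad
\{a_e,b_e\},\ \{a'_e,b'_e\}\quad\text{if }\omega(e)\neq0.
\]
Let $C$ be the resulting undirected graph on $\Sigma^\ell$. Each of its edges is one pop and one push.

\begin{claim}\label{clm:cycle}
The graph $C$ is a single cycle. It can be oriented so that both crossings of the loop go from the tail port to the head port.
\end{claim}

\begin{proof}
Treat the loop $e$ first. We have $\omega(e)=-u_1\neq0$, so the replacement reverses a segment of the cycle of the root, as in Kotzig's transformation of Euler tours~\cite{kotzig}. The new cycle goes from $a_e$ to $b_e$, backward to $a'_e$, then to $b'_e$, and forward to $a_e$. Each tree arc then merges two distinct cycles into one.
\end{proof}

A walk on $C$ is \emph{heading forward} at a word if it is about to take the outgoing edge of that word in $Z_y$, or the crossing that replaces it. Otherwise it is \emph{heading backward}. Crossing an arc $e$ preserves the heading if $\omega(e)=0$, and reverses it otherwise. The next claim says that long descents are steered in either heading.

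\begin{claim}\label{clm:descent}
Let $y$ be a plain node.
\begin{enumerate}
\item[(a)] Suppose that $y$ is not bad and $\size(y)\leq n-D-1$. From $b'_{0y}$ heading forward, $C$ follows favorites, with one crossing per step, until it steps from a rail to a tip. The non-blind nodes on the way have depth less than $\depth(y)+D$.
\item[(b)] Suppose that $y$ is neither blind nor risky and $\size(y)\leq n-D-2$. From $b_{0y}$ heading backward, $C$ reaches a tip before any non-blind node of depth greater than $\depth(y)+D$.
\end{enumerate}
\end{claim}

\begin{proof}
First observe that if the tail of an arc is not blind and begins with $00$, and its head is not bad, then the head is plain and the arc is in $T$. Indeed, the head is neither a tip nor a relay, and if it were an orphan then the tail would be blind by~\eqref{eq:label}.

For (a), the word $b'_{0y}=0yd$ has phase $0$. So $e=yd$ has $\omega(e)=0$, and this word is $a_e$. If $y$ is not blind, then $e$ leads to the favorite and is in $T$ by the observation. We cross to $b'_e$, still heading forward, and are in the same situation one level deeper. The observation applies for the fewer than $D$ steps needed to reach a rail, by the bound on $\size(y)$. At a rail, the out-arc with $\omega=0$ is the one of Claim~\ref{clm:blind}. So we go on through rails until the leading zeros are used up, and then step to a tip.

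For (b), we move backward in $Z_y$ from phase $-1$ to phase $1$, changing only the last letter and meeting no port. We are then at $a'_e$ for the out-arc $e$ of $y$ with $\omega(e)=1$. Its head is not bad, because $y$ is not risky, so $e\in T$. We cross to $b'_e$, now heading forward, and (a) applies to the head of $e$.
\end{proof}

\paragraph{What the machine can remember.}
Along a walk on $C$, we keep a \emph{buffer} which holds a prefix of the current node and is initially empty. When we cross an arc from head to tail, we prepend its first letter to the buffer and keep only the first $K$ letters. When we cross from tail to head, we delete the first letter of the buffer, if there is one.

\begin{claim}\label{clm:buffer}
Consider any walk on $C$ that starts on a tip. Whenever it is on a non-blind node $y$, the buffer has at least $\min(2,\,n+1-\depth(y))$ letters.
\end{claim}

\begin{proof}
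Let $\kappa$ be the length of the buffer. Let the \emph{position} $p$ be the number of crossings from tail to head, minus the number from head to tail. The sum $p+\kappa$ decreases only when a full buffer is truncated, and then $\kappa=K$. Let $p_0$ be the position at the last visit to a tip, and $p_{\min}$ the least position since then. We get
\begin{equation}\label{eq:buffer}
\kappa\geq\min\bigl(p_0-p,\ K-(p-p_{\min})\bigr).
\end{equation}
The difference between position and depth changes only at the two crossings of the loop.

Suppose that $\depth(y)\leq D+3$. Since the last tip, the walk has stayed on a subpath of $C$, so this difference has varied by at most $2$. All depths are at least $-2$ by Claim~\ref{clm:tree}(b). Hence $p-p_{\min}\leq D+7$ and $p_0-p\geq n-D-4$, and~\eqref{eq:buffer} gives $\kappa\geq2$.

Otherwise, let $k=\depth(y)-D-2$, so that $2\leq k\leq n-D-2$. We find a plain ancestor $y'$ of $y$, of depth $k$ or $k-1$, that is not risky. Take a plain or orphan ancestor of depth $k$. If it is risky then it is plain, and we replace it by its parent. This parent is plain or an orphan, and it is not risky because it has a risky successor. If we now have an orphan, we replace it by its fourth ancestor, which has the same depth and label $\lab{\any000}{1000}$. This gives $y'$. It is not blind, since all descendants of blind nodes are blind by Claim~\ref{clm:blind}.

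Only two edges of $C$ leave the words on the subtree of $y'$. So these words form a subpath of $C$, with ends $b_{0y'}$ and $b'_{0y'}$. By Claim~\ref{clm:descent}, from either end this subpath meets a tip before it meets $y$. The walk has therefore stayed in the subtree since its last visit to a tip. So $p_0-p=n+1-\depth(y)$, and Claim~\ref{clm:tree}(b) gives
\[
p-p_{\min}\leq\depth(y)-\depth(y')+2\leq D+5.
\]
We conclude by~\eqref{eq:buffer}.
\end{proof}

\paragraph{Constructing the machine.}
We first explain how to take one step along $C$, and then how to start and halt.

\begin{claim}\label{clm:step}
Along a walk as in Claim~\ref{clm:buffer}, a deque machine that stores $n\bmod15$, the heading, the hash of the current node and the buffer can move to the next word of $C$ in one step, and can maintain these data.
\end{claim}

\begin{proof}
Let the word be $cyd$. The machine sees $c$ and $d$, so it knows the phase. Hence it knows the next edge of $Z_y$, and whether this edge is a port of $cy$ or of $yd$. If so, it must decide whether that arc is in $T$.

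If $y$ is blind, its label decides this by the table and Claim~\ref{clm:blind}. Otherwise $\depth(y)\leq n$, so the buffer gives $y_1$. The machine then knows the type and parent arc of $y$, and it decides all in-arcs by~\eqref{eq:tail}. It remains to test whether $yd$ is the parent arc of its head. The hash of the head follows from $y_1$ by~\eqref{eq:update}. If the buffer also gives $y_2$, the type of the head is known. If not, then $\depth(y)=n$ by Claim~\ref{clm:buffer}, so $y$ is not a relay and $y_1\neq0$. Then $yd$ is not the parent arc of a first relay or of a plain node. This leaves tips and orphans, which are recognized by their hash.

Unless the edge is a port of an arc $e\in T$, the machine follows it by overwriting an end letter. If it is such a port, the machine computes $h(e)$ by~\eqref{eq:update}. From $\omega(e)$ it obtains the next phase and heading, and it finds the letter to push as follows.
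\begin{itemize}
\item From head to tail, the next word $c'e$ has phase $c'+\omega(e)$, which determines $c'$.
\item From the tail $y$ to the head $y'$, the next word $ed'$ has phase $y_1+d'+\omega(h(y'))$. If $y$ is not blind, then $y_1$ and $h(y')$ are known, which determines $d'$. If $y$ is blind, then $\omega(h(y'))=-y_1$ by Claim~\ref{clm:blind}. So the phase is $d'$, and $y_1$ is not needed.
\end{itemize}
During a crossing the machine stores $h(e)$. The letter that leaves the node becomes an end letter of the deque. The machine sees it in the next transition, and recovers the hash of the new node from~\eqref{eq:update} within that transition.
\end{proof}

As in~\cite{source}, we start at the bottom of the tree. Their observation that passing through the root upsets the recorded depth becomes our halting test.

\begin{proof}[Proof of Theorem~\ref{thm:deque}]
The machine first pushes a $1$ on the left, followed by up to $K$ zeros, popping on the right each time. If the $1$ shows up at the right end, then $\ell\leq K+1$ and the machine knows its whole word. It then follows a hard-coded de Bruijn cycle for $q^\ell$ output steps and halts. Otherwise $n\geq K$. The machine undoes these steps and writes $w_0=u\,0^{\ell-|u|}$ by $|u|$ further pushes on the left. Nothing has been produced so far.

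Orient $C$ as in Claim~\ref{clm:cycle}. One crossing of the loop arrives at $b'_{0^{n+1}}$ heading forward. By Claim~\ref{clm:descent}(a), the cycle then appends the letters of $u$ followed by zeros. So the first word on a tip that it meets is $w_0$, where it is heading forward. The machine follows $C$ from $w_0$ with this heading. It produces a word after each step, and counts its position modulo $15$.

It does not yet know $n\bmod15$, so it begins by storing labels in place of hashes. This suffices on blind nodes, where the arcs of $T$, their values of $\omega$ and the phases depend only on the label. From $w_0$, the cycle goes around a tip with label $\lab{0,-u_1,0,0}{0000}$ and then climbs the rails $0^iu\,0^{n-|u|-i}$, which have label $\lab{0000}{0000}$. The first crossing after which the last letter of the deque is nonzero is that of the arc $0^{n+1-|u|}u$. The position is then $-(n+2-|u|)$. This reveals $n\bmod15$, and hence the current hash. From there on, Claim~\ref{clm:step} applies.

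All tips have the same depth. So, on a tip, the position equals the number of crossings of the loop made so far. The first time that the machine is on a tip with position $2$ is thus when it returns to $w_0$. It has then made $q^\ell$ steps along $C$ and produced every word once, $w_0$ being the last. In the next transition it recognizes this situation and enters the halting state, which is not an output state.
\end{proof}

\paragraph{Decrements.}
Claims~\ref{clm:buffer} and~\ref{clm:step} hold for walks that turn back at arbitrary times, and so does the way in which $n\bmod15$ is learned. If we drop the halting test and reverse the heading on request, we obtain a counter modulo $q^\ell$ in which each increment and each decrement is one step. Unlike the deque counters of~\cite{source}, it need not stay positive. It does not provide a test for zero.

\section{Tape Machines}\label{sec:tape}

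In this section we prove Theorem~\ref{thm:tape}. We write the code as a recursion on flips, and then show that the recursion needs no stack.

\paragraph{Machine model.}
A tape machine~\cite{source} has a finite control and one head, which moves on $\ell$ binary cells between two end markers. It starts on the leftmost cell of $0^\ell$ and produces its tape in output states. We number the cells $\ell,\dots,1$ from left to right. Lengths $\ell\leq3$ are hard-coded.

\paragraph{The code.}
Define sequences of cells to flip, with an arrow denoting reversal, by
\[
F_2=\text{the empty sequence},\qquad
F_{m+1}=(m-1,\ F_m,\ m+1,\ \overleftarrow{F_m},\ m,\ m+1).
\]

\begin{claim}
From $110^{m-2}$, the sequence $F_m$ visits each word of length $m$ once, except that it misses $000^{m-2}$, $010^{m-2}$ and $100^{m-2}$. Consecutive flips are at distance at most $2$. For $m\geq3$, the first flip is $m-2$, the last flip is $m$, and the last word is $1010^{m-3}$.
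\end{claim}

\begin{proof}
This is clear for $m=2$. Omitting the suffix $0^{m-2}$, the sequence $F_{m+1}$ goes from $110$ to $111$. By induction, it then visits all words except $100,101,110,000,001,010$, and arrives at $011$. It ends with $001$ and $101$. The bound on distances is checked at the junctions, using the first and last flips of $F_m$, or directly for $F_3=(1,3,2,3)$.
\end{proof}

It follows that, for $\ell\geq4$, the sequence
\[
(\ell-2,\ \ell,\ \ell-2,\ \ell-1,\ \ell-2,\ F_{\ell-1},\ \ell,\ \overleftarrow{F_{\ell-1}},\ \ell-2)
\]
is a $2$-skew-tolerant Gray code from $0^\ell$. Indeed, omitting the suffix $0^{\ell-3}$, it begins with $000,001,101,100,110$ and ends with $010$, which are the six words missed by its middle part. This is the mirror image of the code of~\cite{skew} for $k=2$.

\begin{proof}[Proof of Theorem~\ref{thm:tape}]
View $F_m$ and $\overleftarrow{F_m}$ as calls at level $m$, with signs $+$ and $-$. A call of either sign at level $m+1$ makes a $+$ call and then a $-$ call. So we only need to recover the sign of the caller when a $-$ call returns. Cell $m+1$ holds $1$ when the caller starts. Since then it has been flipped once if the caller has sign $+$, and twice if it has sign $-$. Hence this cell gives the sign.

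The machine makes the first five flips and moves to cell $\ell-1$ in state $(\downarrow,+)$. It then applies the following rules, where the head is on cell $m$, and $\downarrow$ and $\uparrow$ mark the start and the end of a call.
\[
\begin{array}{lllll}
\text{State}&\text{Condition}&\text{Flips}&\text{New head}&\text{New state}\\ \hline
(\downarrow,+)&m\geq3&m-2&m-1&(\downarrow,+)\\
(\downarrow,-)&m\geq3&m,\ m-1&m-1&(\downarrow,+)\\
(\downarrow,\pm)&m=2&\text{none}&m&(\uparrow,\pm)\\
(\uparrow,+)&&m+1&m&(\downarrow,-)\\
(\uparrow,-)&m<\ell-1,\text{ cell $m+1$ holds }0&m,\ m+1&m+1&(\uparrow,+)\\
(\uparrow,-)&m<\ell-1,\text{ cell $m+1$ holds }1&m-1&m+1&(\uparrow,-)\\
(\uparrow,-)&m=\ell-1&m-1&&\text{halt}
\end{array}
\]
It produces the initial word and the word after each flip. The conditions on $m$ are tested by looking for a nearby end marker, so each rule takes constant time. At least one of any two consecutive rules makes a flip, so the delay is constant.
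\end{proof}

\section{Lower Bound: One-Way Codes}\label{sec:lower}

Machines that only push on the left and pop on the right cannot be Hamiltonian~\cite{source}. We adapt the argument given there to machines that move freely but whose \emph{outputs} form a one-way code.

\begin{proof}[Proof of Theorem~\ref{thm:oneway}]
Suppose that such a machine has delay $B$, and let $\ell$ be large. A \emph{round} goes from an output to the next output, or to the end of the run. Its \emph{mode} consists of the state and the first $B+1$ letters at its start. The mode and the last $B+1$ letters determine the steps of the round. Call the round \emph{regular} if it leads to another output and if these steps, whatever the middle of the word, have the net effect of removing the last letter and adding a first letter. This letter and the next mode are then determined too.

In an irregular round other than the last, the untouched middle of the word moves right by some $k\neq1$ places, with $|k|\leq B$. The code is one-way, so this middle has period $|k-1|$. The number of such words is bounded independently of $\ell$, and hence so is the number of irregular rounds.

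Given a mode and a word $z$ with $|z|>B$, we can simulate regular rounds by sliding a window of $B+1$ letters over $z$ from right to left. Say that $z$ \emph{kills} the mode if this simulation meets an irregular round. Adding letters on the left of $z$ preserves this property. Fix a word $z$ that kills as many modes as possible.

A word with suffix $z$ that is produced in a killed mode comes at most $|z|$ rounds before an irregular round, so there are boundedly many such words. For large $\ell$, some word $w$ with suffix $z$ is therefore produced in a mode that $z$ does not kill. Let $c_1,\dots,c_r$ be the letters added on the left from that moment until the next irregular round. Then $c_r\cdots c_1w$ kills this mode and all modes killed by $z$, a contradiction.
\end{proof}

\section{Conclusion and Future Work}\label{sec:ccl}

We have shown that a finite control can enumerate $\Sigma^\ell$ on a deque with one step per word, over any alphabet. We have also shown that one-way codes cannot be produced with constant delay, and that a tape machine can achieve skew $2$.

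Our deque machine has a run of $q^\ell+O(1)$ steps, and we have not been able to remove the silent steps at the start. Doing so seems to require recognizing the root when the run comes back to it, which is also the obstacle to testing our counter for zero. It would be interesting to find a machine with delay one and few states, or to show that some non-commutative hash is necessary. For tape machines, we do not address whether skew $1$ can be achieved for all large $\ell$.

\end{document}
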